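\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of the lower bound on growth]{A short proof of the lower bound on growth of subgroups in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Jiang and Yang proved that the growth rate of a non-elementary subgroup of a relatively hyperbolic group is at least a fixed multiple of the logarithm of the number of generators. We give a short proof, with an explicit constant, by packing shadows in a probability space. No loxodromic element is constructed, and neither quasi-geodesics nor ping-pong are used in the estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and background}
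For a group $H$ generated by a finite set $S=S^{-1}$, write $|h|$ for the word length of $h\in H$, and put
$$
S^{\le n}:=\{h\in H: |h|\le n\},\qquad \omega(H,S):=\lim_{n\to\infty}\frac{\log \sharp(S^{\le n})}{n}.
$$
The \textit{growth rate} $\omega(H,S)$ never exceeds $\log\sharp S$. Arzhantseva and Lysenok \cite{AL} showed that this is sharp, up to a constant factor, for the non-elementary subgroups of a given hyperbolic group. Cui, Jiang and Yang \cite[Theorem 1.1]{CJY} extended the result to relatively hyperbolic groups, where \textit{non-elementary} means having at least three limit points. This paper gives a simpler proof of their theorem.

\begin{thm}[Cui--Jiang--Yang]\label{MainThm}
For each non-elementary relatively hyperbolic group $G$ there is $\kappa\in(0,1]$ such that
$$
\omega(H,S)\ge \kappa\cdot\log\sharp S
$$
whenever a finite symmetric set $S\subset G$ generates a non-elementary subgroup $H$.
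\end{thm}

The proof gives $\kappa=1/(270N)$. Here $G$ acts cusp-uniformly on a $\delta$-hyperbolic space, and $N$ is the largest number of elements moving one point of the neutered space by at most $40\delta$; see (\ref{NDef}). As $\sharp S\ge2$, the theorem contains the uniform exponential growth theorems of Koubi \cite{Koubi} and Xie \cite{Xie}, in the following form for subgroups (cf.\ \cite[Theorem 1.2]{CJY}).

\begin{cor}
For all $H$ and $S$ as in Theorem \ref{MainThm}, we have $\omega(H,S)\ge\kappa\log 2$.
\end{cor}

\subsection{Connection with other works}
The proof in \cite{CJY}, modelled on \cite{AL}, has five steps. A bounded power of $S$ is shown to have large displacement. This yields a short loxodromic element. The overlaps between translates of its axis are bounded. A second loxodromic element is built, whose maximal elementary subgroup is under control. Finally, conjugates of a power of it are shown to form a free basis. Fujiwara's independent treatment of acylindrical actions \cite[Section 2]{F} also follows \cite{AL}, and Wan and Yang \cite{WY} adapt the method of \cite{CJY} to non-symmetric sets. Delzant and Steenbock \cite{DS} obtain sharper estimates on product sets, which for general acylindrical actions require a displacement hypothesis.

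None of the five steps occurs below. For $\lambda>e^{\omega(H,S)}$, the weights $\lambda^{-|h|}$ define a probability measure $\nu$ on an orbit of $H$, and the proof consists of three observations.
\begin{enumerate}
\item Words of bounded length move any basepoint in the neutered space to three points which are not aligned. We call such a triple a tripod.
\item If the basepoint is chosen using a median of $\nu$, then three random points lie behind the three ends of this tripod with probability at least $\lambda^{-C}/27$, where $C$ depends only on $N$.
\item Three given points lie behind at most $N$ translates of the tripod.
\end{enumerate}
Adding up the probabilities of the translates bounds $\sharp S$ by a power of $\lambda$. Apart from the definitions, the only geometric fact we quote is the classical, qualitative one that a non-elementary group is not virtually abelian. Unlike \cite{AL,CJY,F}, we do not obtain a free subgroup with short generators.

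Several ingredients have precedents. Measures of this kind and the shadow lemma go back to Patterson \cite{Pat} and Sullivan \cite{Sul}. Besson, Courtois and Gallot \cite{BCG} used Poincar\'e series of a word metric, and the associated barycenters, to prove uniform exponential growth in pinched negative curvature. Lemma \ref{MedianLem} is a version of the median argument of Chepoi, Dragan and Vax\`es \cite{CDV}. Observation (3) is a finite form of the properness of the action on triples of boundary points \cite{Gro,Tukia}. The use of many conjugates in (1) is close to the use of many commutators in \cite{WY}. As in \cite{Xie,CJY}, cusps are handled by noting that some generator moves any given horoball.

\textbf{Structure of the paper.} Section \ref{PrelimSection} fixes the definitions. Observation (1) is proved in Section \ref{TripodSection}, and (2) and (3) in Section \ref{ShadowSection}. They are combined in Section \ref{ProofSection}.

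\section{Preliminary}\label{PrelimSection}

\subsection{Hyperbolic spaces and translation length}
Let $(X,d)$ be a proper geodesic space, with Gromov product
$$
\langle x,y\rangle_w:=\tfrac12\big(d(x,w)+d(y,w)-d(x,y)\big).
$$
We assume that $X$ is \textit{$\delta$-hyperbolic} for some $\delta>0$: for $t\le\langle x,y\rangle_w$, the points at distance $t$ from $w$ on geodesics $[w,x]$ and $[w,y]$ are at most $\delta$ apart. This gives the usual inequality
\begin{equation}\label{Hyp1}
\langle x,y\rangle_w\ge\min\{\langle x,z\rangle_w,\langle z,y\rangle_w\}-\delta,
\end{equation}
which can be rewritten as
\begin{equation}\label{Hyp2}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta.
\end{equation}

The \textit{translation length} $\tau(g):=\lim_n d(o,g^no)/n$ of an isometry $g$ does not depend on $o\in X$. It is a conjugacy invariant, and $2\tau(g)\le d(o,g^2o)$. The next estimate is standard (see \cite{OR}); we recall its proof.

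\begin{lem}\label{TransLem}
For any isometry $g$ and $o\in X$, we have $\tau(g)\ge d(o,g^2o)-d(o,go)-2\delta$.
\end{lem}
\begin{proof}
Put $a_n=d(o,g^no)$ and $\eta=a_2-a_1-2\delta$. We may assume $\eta>0$. For $n\ge1$, inequality (\ref{Hyp2}) for the points $g^{-1}o,go,o,g^no$ reads $a_n+\eta\le\max\{a_{n-1},a_{n+1}\}$. Since $a_0\le a_1$, induction gives $a_{n+1}\ge a_n+\eta$ for all $n\ge1$.
\end{proof}

\subsection{Relatively hyperbolic groups and elementary subgroups}
We use the same definition as \cite{CJY}.

\begin{defn}
A proper isometric action of $G$ on $X$, with no global fixed point in $\partial X$, is \textit{cusp-uniform} if there is a $G$-invariant family $\mathbb U$ of disjoint open horoballs, centered at the parabolic points, such that $G$ acts cocompactly on the \textit{neutered space}
$$
X(\mathbb U):=X\setminus\bigcup_{U\in\mathbb U}U.
$$
A group with such an action is \textit{relatively hyperbolic}.
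\end{defn}

Fix such an action. By properness and cocompactness, the number
\begin{equation}\label{NDef}
N:=\max_{x\in X(\mathbb U)}\sharp\{g\in G: d(x,gx)\le40\delta\}
\end{equation}
is finite, and $N\ge1$.

A subgroup is \textit{non-elementary} if one (equivalently, each) of its orbits in $X$ has at least three accumulation points in $\partial X$. \emph{From now on, $H$ is a non-elementary subgroup of $G$ with a finite symmetric generating set $S$.} We need two properties.
\begin{itemize}
\item[(a)] $H$ preserves no horoball, since a horoball accumulates in $\partial X$ only at its center.
\item[(b)] $H$ is not virtually abelian. Indeed, a group acting properly by isometries on a proper hyperbolic space with at least three limit points contains a free group of rank two; see \cite[\S 8.2]{Gro} or \cite{Tukia}.
\end{itemize}

\section{Short tripods}\label{TripodSection}

\begin{defn}
A triple $(x_1,x_2,x_3)\in X^3$ is a \textit{tripod} if $\langle x_j,x_k\rangle_{x_i}>5\delta$ whenever $\{i,j,k\}=\{1,2,3\}$.
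\end{defn}

In this section we find a tripod using words of bounded length. We begin with a variant of a classical remark on finite conjugacy classes \cite{Neu}.

\begin{lem}\label{ClassLem}
For some $u\in S^{\le2}$, the conjugacy class of $u^2$ in $H$ is infinite.
\end{lem}
\begin{proof}
The elements with finite conjugacy class form a normal subgroup $F$ of $H$. If $F$ contains $s^2$ and $(st)^2$ for all $s,t\in S$, then $H/F$ is generated by finitely many commuting elements of order at most two. So $F$ has finite index, and hence has a finite generating set. The centralizer of each of these generators has finite index in $H$. Thus the center of $F$ has finite index in $H$, contrary to (b).
\end{proof}

\begin{lem}\label{TripodLem}
For every $o\in X(\mathbb U)$, some three points of $S^{\le 4N+4}o$ form a tripod.
\end{lem}
\begin{proof}
Take $u$ from Lemma \ref{ClassLem} and let $C_n=\{hu^2h^{-1}:h\in S^{\le n}\}$. If $C_{n+1}=C_n$, then the finite set $C_n$ is invariant under conjugation by $S$, so it is the whole class of $u^2$, which is impossible. Hence these sets strictly increase, and $\sharp C_{2N}>2N$.

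Let $v=huh^{-1}$ with $h\in S^{\le 2N}$, so that $v,v^2\in S^{\le4N+4}$. Put $a=d(o,vo)$ and $b=d(o,v^2o)$. The three Gromov products of the triple $(o,vo,v^2o)$ are $b/2$, $a-b/2$ and $b/2$. We are done if this triple is a tripod for some $h$, so suppose it never is. Then either $b\le10\delta$, or $a\le b/2+5\delta$. In the latter case Lemma \ref{TransLem} gives $\tau(u)=\tau(v)\ge b/2-7\delta$. In both cases $b\le2\tau(u)+14\delta$. Therefore $C_{2N}o$ lies almost on a sphere about $o$:
\begin{equation}\label{SphereEQ}
2\tau(u)\le d(o,go)\le2\tau(u)+14\delta\qquad\text{for all } g\in C_{2N}.
\end{equation}

By (\ref{NDef}), the closed $40\delta$-ball about a point of $Go$ contains $go$ for at most $N$ elements $g$. As $\sharp C_{2N}>2N$, we can pick successively $x_1,x_2,x_3\in C_{2N}o$ at mutual distances greater than $40\delta$. For $i\ne j$, (\ref{SphereEQ}) gives
$$
\langle o,x_j\rangle_{x_i}>\tfrac12(40\delta-14\delta)=13\delta.
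$$
By (\ref{Hyp1}) with $z=o$, we get $\langle x_j,x_k\rangle_{x_i}>12\delta$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{proof}

\section{Shadows with large measure and small overlap}\label{ShadowSection}

The \textit{shadow} of a point $x\in X$, seen from $p\in X$, is the set
$$
\Pi_p(x):=\{y\in X:\langle p,y\rangle_x\le3\delta\}.
$$
Note that $g\Pi_p(x)=\Pi_{gp}(gx)$ for every isometry $g$.

\subsection{Large measure}\label{MeasureSection}
Fix $\lambda>e^{\omega(H,S)}$ and $z\in X$. The sums $Z=\sum_{h\in H}\lambda^{-|h|}$ and $\sum_{h\in H}|h|\lambda^{-|h|}$ are finite. Define a discrete probability measure on $X$ by
$$
\nu(A):=\frac1Z\sum_{h\in H:\;hz\in A}\lambda^{-|h|}.
$$
Since $|gh|\le|g|+|h|$, we have
\begin{equation}\label{QuasiInvEQ}
\nu(gA)\ge\lambda^{-|g|}\nu(A)\qquad\text{for all } g\in H,\ A\subset X.
\end{equation}

\begin{lem}\label{MedianLem}
There is $m\in X$ such that $\nu\{y:\langle p,y\rangle_m\le2\delta\}\ge1/3$ for all $p\in X$.
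\end{lem}
\begin{proof}
The function $f(x)=\int d(x,y)\,d\nu(y)$ is finite, because $d(z,hz)\le|h|\max_{s\in S}d(z,sz)$. It is $1$-Lipschitz and $f(x)\ge d(x,z)-f(z)$. As $X$ is proper, $f$ attains its minimum at some point $m$.

Let $A=\{y:\langle p,y\rangle_m\le2\delta\}$. If $d(m,p)\le2\delta$, then $A=X$. Otherwise, let $m'\in[m,p]$ be at distance $2\delta$ from $m$. For $y\notin A$, the point of $[m,y]$ at distance $2\delta$ from $m$ is within $\delta$ of $m'$, so $d(m',y)\le d(m,y)-\delta$. For $y\in A$ we have $d(m',y)\le d(m,y)+2\delta$. Hence
$$
0\le f(m')-f(m)\le2\delta\,\nu(A)-\delta\,(1-\nu(A)),
$$
that is, $\nu(A)\ge1/3$.
\end{proof}

The point $m$ may lie in a horoball. Moving it out costs only a factor $\lambda$.

\begin{lem}\label{ShadowLem}
There is $o\in X(\mathbb U)$ such that for all $g\in H$ and $p\in X$,
$$
\nu(\Pi_p(go))\ge\tfrac13\lambda^{-|g|-1}.
$$
\end{lem}
\begin{proof}
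Since $\Pi_p(go)=g\Pi_{g^{-1}p}(o)$, it suffices by (\ref{QuasiInvEQ}) to treat $g=1$. If $m\in X(\mathbb U)$, take $o=m$. Suppose instead that $m\in U\in\mathbb U$. By (a), $sU\ne U$ for some $s\in S$. A geodesic $[m,sm]$ is connected and meets two of the disjoint open sets in $\mathbb U$, so it contains a point $o\in X(\mathbb U)$.

Let $p\in X$. As $\langle m,sm\rangle_o=0$, (\ref{Hyp1}) gives $q\in\{m,sm\}$ with $\langle p,q\rangle_o\le\delta$. The triangle inequality $d(o,y)\le d(o,q)+d(q,y)$ is equivalent to
$$
\langle p,y\rangle_o\le\langle p,q\rangle_o+\langle p,y\rangle_q.
$$
So $\Pi_p(o)$ contains $\{y:\langle p,y\rangle_q\le2\delta\}$. If $q=m$, this set has measure at least $1/3$ by Lemma \ref{MedianLem}. If $q=sm$, it equals $s\{y:\langle s^{-1}p,y\rangle_m\le2\delta\}$, which has measure at least $1/(3\lambda)$ by the same lemma and (\ref{QuasiInvEQ}).
\end{proof}

\subsection{Small overlap}
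In a tree, a tripod with legs of known lengths is determined by any three points lying behind its three ends. The next lemma is the coarse version.

\begin{lem}\label{OverlapLem}
Let $(x_1,x_2,x_3)$ be a tripod, and let
\begin{equation}\label{EDef}
E:=\Pi_{x_2}(x_1)\times\Pi_{x_3}(x_2)\times\Pi_{x_1}(x_3)\subset X^3.
\end{equation}
If an isometry $g$, acting diagonally, satisfies $E\cap gE\neq\emptyset$, then $d(x_1,gx_1)\le40\delta$.
\end{lem}
\begin{proof}
Let $(y_1,y_2,y_3)\in E\cap gE$. For each $i$, we have $\langle y_i,x_j\rangle_{x_i}\le3\delta$ for one of the two indices $j\ne i$. By (\ref{Hyp1}) and the tripod condition,
$$
\langle y_i,x_j\rangle_{x_i}\le4\delta\qquad\text{for all } i\ne j.
$$
With $k$ the third index, $d(x_i,x_j)=\langle x_j,x_k\rangle_{x_i}+\langle x_i,x_k\rangle_{x_j}>10\delta$. It follows that $\langle y_j,x_j\rangle_{x_i}=d(x_i,x_j)-\langle y_j,x_i\rangle_{x_j}>6\delta$. Now (\ref{Hyp1}), for the points $y_i,x_j,y_j$ and the basepoint $x_i$, gives
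\begin{equation}\label{BetweenEQ}
\langle y_i,y_j\rangle_{x_i}\le5\delta\qquad\text{for all } i\ne j.
\end{equation}
By the definition of the Gromov product,
$$
d(y_i,y_j)=d(y_i,x_i)+d(x_i,x_j)+d(x_j,y_j)-e_{ij},
$$
where $e_{ij}=2\langle y_i,y_j\rangle_{x_i}+2\langle y_j,x_i\rangle_{x_j}\in[0,18\delta]$. Consequently
$$
d(y_1,x_1)+\langle x_2,x_3\rangle_{x_1}-\langle y_2,y_3\rangle_{y_1}=\tfrac12(e_{12}+e_{13}-e_{23})\in[-9\delta,18\delta].
$$

All of this also holds with $gx_i$ in place of $x_i$ and with the same $y_i$. Since $g$ preserves Gromov products, $|d(y_1,x_1)-d(y_1,gx_1)|\le27\delta$. Together with (\ref{BetweenEQ}) for the two tripods, this shows that both
$$
d(y_1,x_1)+d(gx_1,y_2)\qquad\text{and}\qquad d(y_1,gx_1)+d(x_1,y_2)
$$
are at most $d(y_1,y_2)+37\delta$. By (\ref{Hyp2}), $d(x_1,gx_1)\le39\delta$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{ProofSection}

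Fix $\lambda>e^{\omega(H,S)}$, and let $\nu$ be the measure of \S\ref{MeasureSection}. Take $o\in X(\mathbb U)$ from Lemma \ref{ShadowLem}, then a tripod $(x_1,x_2,x_3)$ in $S^{\le4N+4}o$ from Lemma \ref{TripodLem}. Define $E$ by (\ref{EDef}).

Let $\nu^3$ be the product probability measure on $X^3$. For $g\in S^{\le81N}$, the set $gE$ is a product of three shadows of points of $S^{\le85N+4}o$. By Lemma \ref{ShadowLem},
$$
\nu^3(gE)\ge\tfrac1{27}\lambda^{-3(85N+5)}\ge\tfrac1{27}\lambda^{-270N}.
$$
If $gE$ meets $g'E$, then $g^{-1}g'$ moves $x_1\in X(\mathbb U)$ by at most $40\delta$, by Lemma \ref{OverlapLem}. So by (\ref{NDef}), each point of $X^3$ lies in $gE$ for at most $N$ elements $g\in H$. Hence $\sum_{g\in H}\nu^3(gE)\le N$, and
$$
\sharp(S^{\le81N})\le27N\cdot\lambda^{270N}.
$$

On the other hand, $H$ is infinite, so there are $g_i\in H$ with $|g_i|=3i$ for $0\le i<27N$. The elements of $g_iS$ have length between $3i-1$ and $3i+1$. Thus the sets $g_iS$ are disjoint subsets of $S^{\le81N}$, and
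$$
\sharp(S^{\le81N})\ge27N\cdot\sharp S.
$$
Comparing the two bounds gives $\sharp S\le\lambda^{270N}$. Letting $\lambda$ decrease to $e^{\omega(H,S)}$, we obtain
$$
\omega(H,S)\ge\frac{\log\sharp S}{270N}.
$$
Since $N$ depends on neither $H$ nor $S$, the theorem follows. \qed

\end{document}
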